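\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\LG}{\mathcal L_G}
\newcommand{\hs}[1]{\|#1\|_{\mathtt{HS}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sumxi}{\sum_{[\xi]\in\Gh}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Gevrey functions on compact Lie groups: a direct proof]
{A direct proof of the Fourier characterisation of Gevrey functions
and ultradistributions on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Dasgupta and
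Ruzhansky which describes the Gevrey-Roumieu and Gevrey-Beurling functions
of any order $s>0$ on a compact Lie group by the decay of their Fourier
coefficients. Each coefficient is estimated by the powers of a single
vector field, as on the torus. The proof uses neither powers of the
Laplacian nor Sobolev embeddings. The same estimates give the description
of ultradistributions, without the theory of sequence spaces, and the
corresponding results on compact homogeneous spaces.
\end{abstract}

\maketitle

\section{Introduction}

A function on the torus $\mathbb T^n$ is Gevrey of order $s$ exactly when
its Fourier coefficients are $O(e^{-B|m|^{1/s}})$ for some $B>0$, see
e.g.\ \cite{Tag}. The usual proof has two steps. To estimate the
coefficient at $m\in\mathbb Z^n$, one picks a coordinate with
$|m_j|\geq |m|/\sqrt n$ and integrates by parts in that variable alone. To
estimate the derivatives, one differentiates the Fourier series. Dasgupta
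and Ruzhansky \cite{DR1} extended the characterisation to every compact Lie
group $G$, with $|m|^2$ replaced by the eigenvalues of $-\LG$, where $\LG$
is the Laplace-Beltrami operator. They also treated the dual spaces and the
homogeneous spaces $G/H$. Our aim is to show that the two steps of the
torus proof are enough for all of these results.

The earlier proofs pass through intermediate descriptions of the Gevrey
classes, first by $L^2$-norms of derivatives and then by the iterates
$\LG^k$. In \cite{DR1} the derivatives are recovered from the iterates by
the symbolic calculus, and the duals are found through K\"othe's
$\alpha$-duals. The simplest proof known to us is that of Fischer,
Ruzhansky and Taranto \cite{FRT}, see also \cite[Section 4.3.2]{Tar}. It
replaces the symbolic calculus by the fact that the Riesz transforms of all
orders are contractions on $L^2(G)$. It still needs the Sobolev embedding
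to change norms, a non-commutative multinomial expansion to reach the
iterates, and interpolation and Stirling's formula to go from the iterates
to exponential weights. None of these steps appears below.

They can be dropped because one can choose a coordinate on $G$ as well,
provided that the choice depends on the Fourier coefficient and not only on
the representation. The Casimir identity gives a basis vector field which
is large on the given coefficient, and by Jensen's inequality so are all
its powers (Lemma \ref{L:direction}). In the opposite direction we
differentiate the Fourier series. Its convergence requires a polynomial
bound for the number of eigenvalues, which we get from Bessel's inequality
(Lemma \ref{L:count}) in place of Weyl's law or Sobolev spaces. Beyond the
basic properties of Lie groups, the only result we quote is the Peter-Weyl
theorem.

The results are stated in Section \ref{SEC:results}. The main one, Theorem
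\ref{THM:main}, is proved in Section \ref{SEC:gevrey}. Ultradistributions
and homogeneous spaces are dealt with in Section \ref{SEC:ultra}.

The theorems themselves are those of \cite{DR1}, and our contribution is
the proof. As noted in \cite{FRT}, some related characterisations go back
to Goodman and Wallach \cite{GW}. For compact manifolds we refer to Seeley
\cite{Se} and to \cite{DR2}, and for vector-valued classes on $G$, treated
by the theorem of elliptic iterates, to \cite{DHV}. Among our ingredients,
Lemma \ref{L:direction}(a) is standard (compare \cite{KMR}) and is the
Fourier form of the Riesz transform bound used in \cite{FRT}. The estimate
in Lemma \ref{L:count} is also well known, and testing low frequencies
against a small neighbourhood is a familiar form of the uncertainty
principle.

Throughout the paper $0^0=1$, and norms are allowed to take the value
$+\infty$.

\section{Results}\label{SEC:results}

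Let $G$ be a compact Lie group, not necessarily connected, with
$n=\dim G\geq1$ and with Haar measure $dx$ of total mass one. We fix a
bi-invariant metric and an orthonormal basis $X_1,\dots,X_n$ of
left-invariant vector fields, so that $\LG=X_1^2+\dots+X_n^2$. From each
class $[\xi]$ in the unitary dual $\Gh$ we choose a unitary matrix
representation $\xi:G\to\C^{d_\xi\times d_\xi}$. By Schur's lemma
$-\LG\xi=|\xi|^2\xi$ for a number $|\xi|\geq0$, and we put
$\jp{\xi}=(1+|\xi|^2)^{1/2}$. The Fourier coefficients of a function $f$
are the matrices
$$
\widehat f(\xi)=\int_G f(x)\xi(x)^*\,dx,
$$
which we measure in the norm $\hs{M}=(\Tr M^*M)^{1/2}$.

The Peter-Weyl theorem \cite[Chapter 5]{Fo} states that the functions
$\sqrt{d_\xi}\,\xi_{ij}$ form an orthonormal basis of $L^2(G)$. In
particular, the characters $\Tr\xi$ are orthonormal, a continuous function
is determined by its Fourier coefficients, and
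\begin{equation}\label{EQ:bessel}
\hs{\widehat f(\xi)}\leq\|f\|_{L^2}\leq\|f\|_{L^\infty}.
\end{equation}

Given a multi-index $\alpha$, the symbol $\partial^\alpha$ stands for any
product $X_{j_1}\cdots X_{j_{|\alpha|}}$ in which each $X_j$ occurs
$\alpha_j$ times. For $s,A>0$ and $\phi\in C^\infty(G)$ we set
$$
p_A(\phi)=\sup_{\alpha}
\frac{\|\partial^\alpha\phi\|_{L^\infty}}{A^{|\alpha|}(\alpha!)^s},
$$
where the supremum also runs over all orderings of the factors.

\begin{defi}
A function $\phi\in C^\infty(G)$ belongs to the Gevrey-Roumieu class
$\gamma_s(G)$ if $p_A(\phi)<\infty$ for some $A>0$, and to the
Gevrey-Beurling class $\gamma_{(s)}(G)$ if $p_A(\phi)<\infty$ for all
$A>0$.
\end{defi}

The main result is \cite[Theorem 2.3]{DR1}.

\begin{thm}\label{THM:main}
Let $0<s<\infty$ and $\phi\in C(G)$, and consider the estimate
\begin{equation}\label{EQ:decay}
\hs{\widehat\phi(\xi)}\leq Ke^{-B\jp{\xi}^{1/s}}
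\quad\text{for all }[\xi]\in\Gh.
\end{equation}
{\rm\bf (R)} The function $\phi$ is in $\gamma_s(G)$ if and only if
\eqref{EQ:decay} holds for some $B,K>0$.\\
{\rm\bf (B)} The function $\phi$ is in $\gamma_{(s)}(G)$ if and only if
\eqref{EQ:decay} holds for every $B>0$, with $K$ depending on $B$.
\end{thm}

We give $\gamma_s(G)$ the locally convex inductive limit topology, and
$\gamma_{(s)}(G)$ the projective limit topology, of the normed spaces
$\{p_A<\infty\}$. Their duals $\gamma_s'(G)$ and $\gamma_{(s)}'(G)$ are the
spaces of ultradistributions. Each entry of $\xi^*$ has only one non-zero
Fourier coefficient, so it lies in both Gevrey classes. Hence an
ultradistribution $v$ has Fourier coefficients $\widehat v(\xi)=v(\xi^*)$.
For $s\geq1$ the next statement is \cite[Theorem 2.5]{DR1}.

\begin{thm}\label{THM:dual}
Let $0<s<\infty$. For a family of matrices
$v_\xi\in\C^{d_\xi\times d_\xi}$, consider the estimate
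\begin{equation}\label{EQ:growth}
\hs{v_\xi}\leq Ke^{B\jp{\xi}^{1/s}}\quad\text{for all }[\xi]\in\Gh.
\end{equation}
{\rm\bf (R)} The $v_\xi$ are the Fourier coefficients of some
$v\in\gamma_s'(G)$ if and only if \eqref{EQ:growth} holds for every $B>0$,
with $K$ depending on $B$.\\
{\rm\bf (B)} The $v_\xi$ are the Fourier coefficients of some
$v\in\gamma_{(s)}'(G)$ if and only if \eqref{EQ:growth} holds for some
$B,K>0$.\\
In both cases $v$ is unique.
\end{thm}

Now let $H$ be a closed subgroup of $G$, with Haar measure $dh$ of total
mass one, and put
$$
P\phi(x)=\int_H\phi(xh)\,dh,\qquad P_\xi=\int_H\xi(h)\,dh.
$$
As in \cite{DR1}, we regard $\gamma_s(G/H)$ and $\gamma_{(s)}(G/H)$ as the
subspaces of right $H$-invariant functions in the classes on $G$. A
functional $u$ on such a subspace is identified with $u\circ P$.

The matrix $P_\xi$ is the orthogonal projection onto the vectors fixed by
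$H$. A family $(\sigma_\xi)$ is \emph{of class I} if
$P_\xi\sigma_\xi=\sigma_\xi$ for all $[\xi]$. In an orthonormal basis whose
first $k_\xi$ vectors span the range of $P_\xi$, this says that only the
first $k_\xi$ rows of $\sigma_\xi$ can be non-zero. In particular,
$\sigma_\xi=0$ outside $\Gh_0=\{[\xi]:P_\xi\neq0\}$. The following contains
\cite[Theorems 2.6 and 2.7]{DR1}.

\begin{thm}\label{THM:hom}
Theorems \ref{THM:main} and \ref{THM:dual} hold for the corresponding
spaces on $G/H$ if the estimates \eqref{EQ:decay} and \eqref{EQ:growth} are
imposed for $[\xi]\in\Gh_0$ and the coefficients are required to be of
class I.
\end{thm}

\section{Gevrey classes on compact Lie groups}\label{SEC:gevrey}

For a given $\xi$ let $T_j=\frac{d}{dt}\xi(\exp tX_j)|_{t=0}$. These
matrices are skew-Hermitian because $\xi$ is unitary. The invariance of the
Haar measure gives
\begin{equation}\label{EQ:shift}
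\int_G\phi(xy)\xi(x)^*\,dx=\xi(y)\widehat\phi(\xi),\qquad y\in G.
\end{equation}
Differentiating $\xi(xy)=\xi(x)\xi(y)$ and \eqref{EQ:shift} along
$y=\exp tX_j$, we get, for smooth $\phi$,
\begin{equation}\label{EQ:diff}
X_j\xi(x)=\xi(x)T_j,\qquad \widehat{X_j\phi}(\xi)=T_j\widehat\phi(\xi).
\end{equation}
Thus the equation $-\LG\xi=|\xi|^2\xi$ becomes the Casimir identity
\begin{equation}\label{EQ:casimir}
T_1^*T_1+\dots+T_n^*T_n=|\xi|^2I.
\end{equation}
Our first lemma takes the place of the inequalities
$|m|/\sqrt n\leq\max_j|m_j|\leq|m|$.

\begin{lemma}\label{L:direction}
{\rm (a)} Each $T_j$ has operator norm at most $|\xi|$.\\
{\rm (b)} For every $M\in\C^{d_\xi\times d_\xi}$ there is an index $j$ such
that
$$
\hs{T_j^kM}\geq\Big(\frac{|\xi|}{\sqrt n}\Big)^k\hs{M}
\quad\text{for all }k=0,1,2,\dots
$$
\end{lemma}

\begin{proof}
Part (a) is clear from \eqref{EQ:casimir}. In (b) we may assume that
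$\hs{M}=1$. Then $\sum_j\hs{T_jM}^2=|\xi|^2$, so
$\hs{T_jM}^2\geq|\xi|^2/n$ for some $j$. Pass to an orthonormal basis in
which this $T_j$ is diagonal, with entries $i\mu_l$, and let $w_l$ be the
squared length of the $l$-th row of $M$. Since $\sum_l w_l=1$, Jensen's
inequality gives
\[
\hs{T_j^kM}^2=\sum_l w_l\mu_l^{2k}\geq\Big(\sum_l w_l\mu_l^2\Big)^k
=\hs{T_jM}^{2k}\geq\Big(\frac{|\xi|^2}{n}\Big)^k.\qedhere
\]
\end{proof}

The second lemma takes the place of counting lattice points.

\begin{lemma}\label{L:count}
We have $\sum_{|\xi|\leq R}d_\xi^2=O(R^n)$ as $R\to\infty$. Consequently,
for all $s,B>0$,
$$
S(B):=\sumxi d_\xi^2\,e^{-B|\xi|^{1/s}}<\infty.
$$
\end{lemma}

\begin{proof}
Let $U=\{\exp\sum_jt_jX_j:\sum_j|t_j|\leq1/R\}$. As $\exp$ is a
diffeomorphism near $0$, there is $c>0$ such that the measure of $U$
satisfies $|U|\geq cR^{-n}$ for all large $R$. Let $x\in U$ and
$|\xi|\leq R$. By Lemma \ref{L:direction}(a), the eigenvalues of
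$\xi(x)=\exp\sum_jt_jT_j$ have the form $e^{i\theta}$ with
$-1\leq\theta\leq1$. Hence
$\operatorname{Re}\Tr\xi(x)\geq d_\xi\cos1\geq d_\xi/2$. Bessel's
inequality for the indicator function of $U$ now yields
$$
|U|\geq\sum_{|\xi|\leq R}\Big|\int_U\Tr\xi(x)\,dx\Big|^2
\geq\frac{|U|^2}{4}\sum_{|\xi|\leq R}d_\xi^2,
$$
which proves the first claim. Grouping the terms with $m-1\leq|\xi|<m$, we
see that $S(B)$ is at most a constant times
$\sum_{m\geq1}m^ne^{-B(m-1)^{1/s}}<\infty$.
\end{proof}

We can now compare the norms $p_A$ with the norms
$$
q_B(\phi)=\sup_{[\xi]\in\Gh}e^{B|\xi|^{1/s}}\hs{\widehat\phi(\xi)},
\qquad B>0.
$$

\begin{prop}\label{PROP:norms}
{\rm (a)} Let $A>0$ and $B=\frac s2(\sqrt n\,A)^{-1/s}$. Then
$$
q_B(\phi)\leq2^sp_A(\phi)\quad\text{for all }\phi\in C^\infty(G).
$$
{\rm (b)} Let $B>0$ and $A=(2ns/B)^s$. If $\phi\in C(G)$ and
$q_B(\phi)<\infty$, then $\phi$ is smooth and
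$$
p_A(\phi)\leq S(B/2)\,q_B(\phi).
$$
\end{prop}

\begin{proof}
(a) Fix $\xi$, and take $j$ from Lemma \ref{L:direction}(b) with
$M=\widehat\phi(\xi)$. By \eqref{EQ:diff} and \eqref{EQ:bessel}, for all
$k\geq0$,
\begin{equation}\label{EQ:pure}
\Big(\frac{|\xi|}{\sqrt n}\Big)^k\hs{\widehat\phi(\xi)}
\leq\hs{T_j^k\widehat\phi(\xi)}\leq\|X_j^k\phi\|_{L^2}
\leq p_A(\phi)A^k(k!)^s.
\end{equation}
With $r=(|\xi|/(\sqrt n\,A))^{1/s}$, this gives
$$
\frac{r^k}{k!}\,\hs{\widehat\phi(\xi)}^{1/s}\leq p_A(\phi)^{1/s}.
$$
We multiply by $2^{-k}$ and sum over $k$ to get
$e^{r/2}\hs{\widehat\phi(\xi)}^{1/s}\leq2p_A(\phi)^{1/s}$. This is the
claim, because $sr/2=B|\xi|^{1/s}$.

(b) Let $\phi_\xi(x)=d_\xi\Tr(\xi(x)\widehat\phi(\xi))$. By
\eqref{EQ:diff},
$$
\partial^\alpha\phi_\xi(x)
=d_\xi\Tr\big(\xi(x)T_{j_1}\cdots T_{j_{|\alpha|}}\widehat\phi(\xi)\big).
$$
Since $\hs{\xi(x)}=d_\xi^{1/2}$, the Cauchy-Schwarz inequality and Lemma
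\ref{L:direction}(a) give
\begin{equation}\label{EQ:term}
\|\partial^\alpha\phi_\xi\|_{L^\infty}
\leq d_\xi^{3/2}|\xi|^{|\alpha|}\hs{\widehat\phi(\xi)}.
\end{equation}
With $r=(|\xi|/A)^{1/s}$ we have
$$
\frac{|\xi|^{|\alpha|}}{A^{|\alpha|}(\alpha!)^s}
=\prod_{j=1}^n\Big(\frac{r^{\alpha_j}}{\alpha_j!}\Big)^s
\leq e^{nsr}=e^{\frac B2|\xi|^{1/s}},
$$
and therefore
$$
\sumxi\|\partial^\alpha\phi_\xi\|_{L^\infty}
\leq S(B/2)\,q_B(\phi)\,A^{|\alpha|}(\alpha!)^s.
$$
So the series $\sum\phi_\xi$ converges uniformly with all its derivatives,
and its sum obeys the required bound. The sum has the same Fourier
coefficients as $\phi$, so it equals $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
We have
\begin{equation}\label{EQ:weights}
|\xi|^{1/s}\leq\jp{\xi}^{1/s}\leq2^{1/s}(1+|\xi|^{1/s}).
\end{equation}
Hence the condition in {\bf (R)} says that $q_B(\phi)<\infty$ for some $B$,
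and the condition in {\bf (B)} says that $q_B(\phi)<\infty$ for all $B$. In
each part of Proposition \ref{PROP:norms} the relation between $A$ and $B$
is a bijection of $(0,\infty)$. Thus, in both cases, (a) is the ``only if''
part and (b) is the ``if'' part.
\end{proof}

\begin{rem}
Only the norms $\|X_j^k\phi\|_{L^2}$ enter \eqref{EQ:pure}. So, for every
$s>0$, Gevrey bounds for these pure powers of a smooth function imply
Gevrey bounds for all its mixed derivatives. In particular, the classes do
not change if one fixes a single ordering in each $\partial^\alpha$.
Statements of this kind are known in representation theory: see \cite{FS}
for analytic vectors, and \cite{tE} for related results on Gevrey vectors.
\end{rem}

\section{Ultradistributions and homogeneous spaces}\label{SEC:ultra}

By Proposition \ref{PROP:norms}, the norms $q_B$ define the same inductive
and projective limits as the norms $p_A$.\footnote{In
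\cite[Definition 5.1]{DR1} the duals are written with
$(-\LG)^{|\alpha|/2}$ in place of $\partial^\alpha$. This operator
multiplies $\widehat\phi(\xi)$ by $|\xi|^{|\alpha|}$, so the inequality
between the two ends of \eqref{EQ:pure} and the bound \eqref{EQ:term} are
immediate for it. Proposition \ref{PROP:norms} therefore holds for those
norms too, and the duals are the same.}
Consider, for a linear form $v$, the condition
\begin{equation}\label{EQ:cont}
|v(\phi)|\leq C_B\,q_B(\phi)\quad\text{for all }\phi,
\end{equation}
with a constant $C_B>0$. A form on $\gamma_s(G)$ is continuous exactly when
it satisfies \eqref{EQ:cont} for every $B$, and a form on $\gamma_{(s)}(G)$
exactly when it does so for some $B$.

The pairing with $v$ is bilinear, so it is convenient to use the
coefficients
$$
\check\phi(\xi)=\int_G\phi(x)\xi(x)\,dx=\widehat\phi(\overline\xi)^{\,T}.
$$
Complex conjugation permutes $\Gh$ and preserves $|\xi|$, and
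$\hs{\widehat\phi(\xi)}$ depends only on the class of $\xi$. Hence
$q_B(\phi)$ is unchanged if $\widehat\phi$ is replaced by $\check\phi$ in
its definition. For $M\in\C^{d_\xi\times d_\xi}$ let
$e_{\xi,M}(x)=d_\xi\Tr(\xi(x)^*M)$. By orthogonality, $\check e_{\xi,M}$
equals $M$ at $\xi$ and vanishes at all other classes. Thus
\begin{equation}\label{EQ:test}
q_B(e_{\xi,M})=e^{B|\xi|^{1/s}}\hs{M},\qquad
v(e_{\xi,M})=d_\xi\Tr(\widehat v(\xi)M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:dual}]
By \eqref{EQ:weights} we may replace $\jp{\xi}$ by $|\xi|$ in
\eqref{EQ:growth}. We treat {\bf (R)} and {\bf (B)} together.

``Only if'' part. Suppose that \eqref{EQ:cont} holds for a given $B$. We
apply it to $e_{\xi,M}$ with $M=\widehat v(\xi)^*$. By \eqref{EQ:test} we
get $d_\xi\hs{\widehat v(\xi)}\leq C_Be^{B|\xi|^{1/s}}$, which implies
\eqref{EQ:growth} with the same $B$.

``If'' part. Define
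\begin{equation}\label{EQ:pairing}
v(\phi)=\sumxi d_\xi\Tr\big(v_\xi\check\phi(\xi)\big).
\end{equation}
If \eqref{EQ:growth} holds for a given $B$, then the absolute values of the
terms sum to at most $KS(B)q_{2B}(\phi)$. Therefore, in either case, $v$ is
well defined and continuous. Taking $\phi=e_{\xi,M}$ in \eqref{EQ:pairing}
gives $\Tr(\widehat v(\xi)M)=\Tr(v_\xi M)$ for all $M$, so that
$\widehat v(\xi)=v_\xi$.

Uniqueness. The sums $\psi_R=\sum_{|\xi|\leq R}e_{\xi,\check\phi(\xi)}$ are
finite by Lemma \ref{L:count}, and
$$
q_B(\phi-\psi_R)\leq e^{-BR^{1/s}}q_{2B}(\phi).
$$
Hence $\psi_R\to\phi$ as $R\to\infty$, in the topology of either Gevrey
class containing $\phi$. If $\widehat v=0$, then $v(\psi_R)=0$ by
\eqref{EQ:test}, and so $v(\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:hom}]
Integrating \eqref{EQ:shift} over $y\in H$ gives
$\widehat{P\phi}(\xi)=P_\xi\widehat\phi(\xi)$. So $\phi$ is right
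$H$-invariant, that is, $P\phi=\phi$, if and only if $\widehat\phi$ is of
class I. The statement for functions now follows from Theorem
\ref{THM:main}.

The same formula shows that $q_B(P\phi)\leq q_B(\phi)$. Hence $P$ is a
continuous projection of each Gevrey class on $G$ onto the corresponding
class on $G/H$. The map $u\mapsto u\circ P$ is therefore a bijection from
the ultradistributions on $G/H$ onto the ultradistributions $v$ on $G$ with
$v\circ P=v$. Since $P(\xi^*)=P_\xi\xi^*$, the Fourier coefficients of
$v\circ P$ are $P_\xi\widehat v(\xi)$. By the uniqueness in Theorem
\ref{THM:dual}, we have $v\circ P=v$ if and only if $\widehat v$ is of
class I. The rest of that theorem completes the proof.
\end{proof}

\end{document}
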